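# A Sharp Phase Transition for Principal Nested Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal Nested Cones (PNC) and Principal Nested Spheres (PNS) are applied to data with thousands of coordinates, yet their asymptotic theory keeps the dimension fixed. We ask when they recover a low-dimensional signal from high-dimensional noise, and find a transition that principal component analysis (PCA) does not have. Consider concentrated data with a Gaussian spike of strength $\theta\gg\log d$, noise proportional to size, and dimension $d\le n^a$, $a<1/4$. The threshold is exactly $\theta=\sqrt d$. Above it, the leading scores recover the signal. Below it, they retain only its direction, so a Gaussian sample turns into two clusters or a ring even though PCA is consistent. We give the threshold for general signal distributions. The fast approximation has the same transition in any ambient dimension, with $d$ replaced by the number of retained components. Failure for some diverging spike persists whenever $d\to\infty$ and $d=o(n)$. In the other direction, variation in size removes the threshold when the noise is additive, and a deterministic bound gives consistency for strong signals at every ratio of $n$ to $d$.

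## 1 Introduction

Landmark configurations, molecular structures and expression profiles can each be split into a size and a direction, and so can be viewed as points on a cone. Such data usually have many coordinates, most of which carry only noise. A method of dimension reduction should discard that noise and keep the few coordinates that carry structure.

For PCA it is well understood when this happens. The leading components are consistent once the signal eigenvalues are large compared with the largest noise eigenvalue (Baik et al., 2005; Johnstone and Lu, 2009; Jung and Marron, 2009).

PNS (Jung et al., 2012) is a nonlinear alternative. It works backward, removing one dimension at a time by fitting a subsphere (see also Damon and Marron, 2014). Zhan, Dryden and Wu (2026) introduced PNC, which fits hypercones and retains size. Both methods have fast versions that begin with a PCA truncation, and they have been used on molecular and genomic data of very high dimension (Dryden et al., 2019; Monem et al., 2025).

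The existing asymptotic results concern convergence to the population fit in a fixed dimension (Huckemann and Eltzner, 2018; Zhan et al., 2026). They do not say whether that fit describes the signal, and to our knowledge none lets the dimension grow. There is reason for caution. Jung et al. (2011) observed that a least squares circle can overfit a single cluster, and Jung et al. (2012) and Eltzner et al. (2018) proposed tests against this. Moreover, high-dimensional noise lies close to a sphere (Hall et al., 2005).

We determine how strong the signal must be to overcome this effect, and what the methods return when it is weaker. The answer is a sharp transition at a signal-to-noise ratio of order $\sqrt d$, far above the level PCA needs. The proofs follow the full recursion of nonconvex fits, whose length grows with the dimension.

Section 2 sets out the procedure and the model. Section 3 states the results, Section 4 specializes them to Gaussian signals, and Section 5 discusses their limits. Complete proofs are in the supplementary material.

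## 2 Cone data and the backward fit

### 2.1 General framework

Let $X_1,\dots,X_n\in\mathbb R^{d+1}$ have sizes $r_i=|X_i|$. Give observation $i$ a weight proportional to $r_i^2$ for PNC, and use equal weights for PNS. The symbols $\mathbb E$, $\mathbb P$, $\operatorname{Var}$ and $\operatorname{Cov}$ denote weighted averages over the sample, and $P_V$ is the orthogonal projector onto $V$.

Start from $V=\mathbb R^{d+1}$ and $y_i=X_i/r_i$. One step chooses a unit vector $v\in V$ minimizing
$$Q(v)=\operatorname{Var}(\vartheta),\qquad \vartheta=\arccos(v^Ty).$$
The fitted hypercone has axis $v$ and opening angle $\mathbb E\vartheta$. Then $V$ is replaced by $V'=V\cap v^\perp$, and $y$ by its normalized projection $y'$ onto $V'$. If that projection vanishes, $y'$ is any unit vector in $V'$. This is Algorithm 1 of Zhan et al. (2026) with Riemannian residuals, written without rotations. Our results hold for every choice of global minimizers.

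Write $Y_i^{(k)}$ for $y_i$ when $\dim V=k+1$. Up to the size and fixed scale factors, the first $k$ scores are spherical coordinates of $Y_i^{(k)}$. The polar scores are $r_iY_i^{(1)}$, up to a rotation.

### 2.2 The spiked model

Fix $q\ge1$. Let $\mu$ be a unit vector and $W\subset\mu^\perp$ a subspace of dimension $q$. We observe
$$X_i=r_i\frac{\mu+\sigma Z_i}{|\mu+\sigma Z_i|},\qquad Z_i=\sqrt\theta\,S_i+\zeta_iG_i .\tag{1}$$
The $G_i$ are independent standard normal vectors in $\mu^\perp$. Independently of them, the pairs $(r_i,S_i)$ are drawn independently from a fixed law. The size is bounded away from $0$ and $\infty$. The signal $S\in W$ has mean zero, a bounded density and moments of all orders. Size and signal may be dependent, as in allometry. The parameters $d,\theta,\sigma$ may vary with $n$.

Let $E_*$ denote expectation weighted by $r^2$ for PNC, and ordinary expectation for PNS. The noise is **proportional** to size if $\zeta=1$. It is **additive** if $\zeta$ is a constant multiple of $1/r$, normalized so that $E_*\zeta^2=1$. Define
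$$\Delta=\min_{s\in W}\operatorname{Var}_*|S-s|^2>0,$$
and let $s_*$ be the minimizer. Thus $\Delta$ measures how far the signal is from lying on a sphere.

**Recovery.** The fit *recovers the signal* if there are similarity maps $A_n$ with $n^{-1}\sum_i|A_nY_i^{(q)}-S_i|^2\to0$ in probability.

**Collapse.** The fit *collapses* if there are linear isometries $O_n$ with
$$\frac1n\sum_i\Big|Y_i^{(q)}-O_n\frac{S_i-s_*}{|S_i-s_*|}\Big|^2\to0\quad\text{in probability}.$$

## 3 Principal nested cones in high dimensions

### 3.1 The phase transition

**Result 1.** *Let $\theta\to\infty$ and $d\le n^a$ for a fixed $a<1/4$. The following hold for both PNC and PNS.*

*(a) If the noise is proportional, $\sigma(\theta+\sqrt d)\to0$ and $\liminf\theta^2\Delta/d>2$, the fit recovers the signal.*

*(b) If the noise is proportional, $\sigma(\theta+\sqrt d)\to0$, $\limsup\theta^2\Delta/d<2$ and $\theta/\log d\to\infty$, the fit collapses.*

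*(c) Suppose the noise is additive, $\sigma(\theta+d)\to0$, and $\zeta^2$ is not almost surely a linear combination of $1$, $|S|^2$ and the coordinates of $S$. Then the fit recovers the signal.*

**Proof (sketch).** To leading order, a step is PCA on the tangent coordinates together with one extra feature, their squared length. The same feature appears in the algebraic sphere fit of Taubin (1991). In the critical range, removing a noise coordinate costs $1$, while the best use of the extra feature costs $(2d+\theta^2\Delta)/(4d)$.

If this exceeds $1$, every step removes noise, and the normal equations show that the errors are summable. If it is below $1$, the first cone is centred at $s_*$, and the projection discards the distance from $s_*$. The later steps then remove the noise. In (c), variation in size makes the extra feature expensive at every step. See Sections S1–S5. $\square$

### 3.2 Fast approximation

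The fast method computes the mean direction $\bar y$ and the span $U$ of the first $p$ principal axes of the tangent coordinates at $\bar y$. It replaces $y_i$ by $\exp_{\bar y}(P_U\log_{\bar y}y_i)$, keeps the sizes, and runs the backward fit. We compute the axes from the directions, as Monem et al. (2025) do. Zhan et al. (2026) first multiply each tangent vector by its size, and the two versions agree when sizes are equal.

The signal-to-noise ratio is now
$$\kappa=\theta\big/\big(1+\sqrt{d/n}\big)^2 .$$
Tangent PCA with $q$ components recovers the signal whenever $\kappa\to\infty$.

**Result 2.** *Let the noise be proportional, $\kappa\to\infty$, and $q\le p\le\min(d,n^a)$ for a fixed $a<1/4$. The dimension $d$ is arbitrary. There are numbers $\sigma_n>0$ such that the following hold whenever $\sigma\le\sigma_n$.*

*(a) If $\liminf\kappa^2\Delta/p>2$, the fast fit recovers the signal.*

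*(b) If $\limsup\kappa^2\Delta/p<2$ and $\kappa/\log p\to\infty$, the fast fit collapses.*

So the truncation is more than a computational device. With bounded $p$, the fast fit succeeds whenever $\kappa\to\infty$. Retaining more components, which brings it closer to the exact method, can destroy the answer.

### 3.3 Larger dimensions

The failure of the exact method does not depend on the restriction $d\le n^a$, or on the total noise being small.

**Result 3.** *Let $q=1$, let $S\sim N(0,1)$ be independent of size, and let the noise be proportional. Suppose $d\to\infty$, $d/n\to0$ and $\sigma\to0$. There is an absolute constant $c>0$ such that, for every fixed $\theta$, with probability tending to one,*
$$\inf_{A\ \mathrm{affine}}\ \frac1n\sum_i|A(Y_i^{(1)})-S_i|^2\ge c .$$
*Hence there is a sequence $\theta\to\infty$ for which PCA recovers the signal and PNC and PNS do not.*

Strong signals, on the other hand, survive in every dimension. The next result is deterministic and allows widely dispersed data.

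**Result 4.** *Let $X_i=m_i+\varepsilon_i$, where the $m_i$ lie in a subspace $W_+$ of dimension $q+1$ and the $\varepsilon_i$ lie in $W_+^\perp$. Suppose that, for some $K\ge2$, we have $1/K\le|m_i|\le K$ and $|\varepsilon_i|\le K$, and that*
$$\operatorname{Var}(w^Tm/\ell)\ge|w|^2/K^2\tag{2}$$
*for all $w\in W_+$ and all numbers $\ell_i\in[(1-1/K)|m_i|,\,|X_i|]$. Then*
$$\max_i\big|Y_i^{(q)}-m_i/|m_i|\big|\le C_K\,\|\mathbb E\varepsilon\varepsilon^T\|^{1/4},$$
*where $C_K$ depends only on $K$.*

Only the operator norm of the noise has to be small, and its total variance may be comparable to that of the signal. For Gaussian noise of variance $\tau/d$ per coordinate and $\log n=O(d)$, the bound is $O_P\{(1/n+1/d)^{1/4}\}$.

For signals drawn from a fixed law with compact support avoiding the origin, condition (2) holds for every $\tau$ if the support lies in no closed half-space through the origin. It holds for small $\tau$ if the support lies on no hypercone.

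## 4 Gaussian signals

Let $S\sim N(0,\Sigma)$ be independent of size, with proportional noise. Then $s_*=0$ and $\Delta=2\operatorname{tr}\Sigma^2$, so the threshold is $\theta^2\operatorname{tr}\Sigma^2=d$.

For $q=1$ and $\Sigma=1$, take $\theta=d^{1/4}$. The data form a single elongated cluster, and the first principal component recovers $S$. By Result 1(b), the polar scores concentrate on two opposite rays, each carrying half the sample. For $q=2$ the points $Y_i^{(2)}$ concentrate on a circle. A gap or a ring in the scores is therefore not by itself evidence of one in the data.

The threshold can be read from the eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ of tangent PCA. For $p>q$, the singular value bounds in Section S5 give
$$\frac{\hat\lambda_1^2+\dots+\hat\lambda_p^2}{p\,\hat\lambda_p^2}=(1+o_P(1))\Big(1+\frac{\kappa^2\operatorname{tr}\Sigma^2}{p}\Big).$$
In the setting of Result 2, the fit recovers the signal when this ratio stays above $2$ and collapses when it stays below $2$.

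## 5 Discussion

Least squares rewards a curved fit for following the shell of the noise. The gain is a constant factor in the residual variance, so it does not vanish as the sample grows. Two things protect against it: retaining few components, and variation in size under additive noise.

Our results have limits. We analyse global minimizers without the tests of Jung et al. (2012) or Eltzner et al. (2018). The sharp threshold is proved for concentrated data, and the bound $\sigma_n$ in Result 2 is not explicit. We have not located the threshold of the exact method when $d$ exceeds $n^{1/4}$. For $d$ comparable to $n$ or larger, we treat the exact method only through Result 4.

# Supplementary Material

## S1 Preliminaries

Write $\|f\|_k=(\mathbb E|f|^k)^{1/k}$. The symbols $O_k(t)$ and $o_k(t)$ denote functions whose $k$-norm is $O(t)$ or $o(t)$. Positive constants $c,C$ depend only on the fixed law and on the margins in the hypotheses.

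**Lemma S1.** *We have $\operatorname{Var}(v^Ty)\le Q(v)\le(\pi^2/4)\,\mathbb E(v^Ty)^2$. At a minimizer, the residual $\xi=\vartheta-\mathbb E\vartheta$ satisfies $\mathbb E[\xi y']=0$.*

**Proof.** The bounds follow from the Lipschitz property of the cosine and from $|\arcsin t|\le\pi|t|/2$. The one-sided derivative of $Q/2$ in a unit direction $h\in V'$ is
$$-\mathbb E[\xi\,h^Ty'\,1_{y\ne\pm v}]-\mathbb E[|\xi|\,1_{y=\pm v}].$$
It is nonnegative for both $h$ and $-h$, so both terms vanish. $\square$

Sections S2–S4 are deterministic. They concern a sequence of weighted samples whose directions are those of
$$x=R_0\mu+z,\qquad z=\sqrt\kappa\,s+g,\qquad s\in W,\quad g\in N,$$
where $\mu^\perp=W\oplus N$ has dimension $p$. Put $D_j=\kappa+\sqrt j$ for proportional noise. For additive noise put $D_j=\kappa+j$, and assume the condition on $\zeta$ in Result 1(c). For $h\in W$ and $t\in\mathbb R$, define
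$$\Lambda_j(h,t)=\operatorname{Var}_*\{h^TS+t(\kappa|S|^2+j\zeta^2)\}+2jt^2E_*\zeta^4\ \asymp\ |h|^2+t^2D_j^2 .$$
Let $\Sigma=\operatorname{Cov}_*S$ and $|h|_\Sigma^2=h^T\Sigma h$. Since $|S-s_*|^2$ is uncorrelated with $S$, proportional noise gives
$$\Lambda_j(h,t)=|h+2t\kappa s_*|_\Sigma^2+t^2(\kappa^2\Delta+2j).\tag{S1}$$

We assume the following conditions, for some $\delta$ with $\delta\sqrt p\to0$. They are verified in Section S5.

**(C1)** $\kappa\to\infty$, $R_0/D_p\to\infty$ and $\|s-S\|_8\le C(\kappa^{-1/2}+\delta)$. The weighted empirical law of $S$ converges, weakly and in moments, to its law under $E_*$. It gives mass at most $Ct+\delta$ to each ball of radius $t$.

**(C2)** $\|f\|_4\le C\|f\|_2$ for every polynomial $f$ of degree at most two in $z$. In particular, $\|f\|_8\le C\|f\|_2$ for affine $f$.

**(C3)** $|\mathbb Eg|\le\delta$ and $\|\mathbb Egg^T-I_N\|\le\delta$.

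**(C4)** Uniformly over orthogonal projectors $P$ of rank $j\ge1$ and functions $f=h^Ts+t(\kappa|s|^2+g^TPg)$,
$$\operatorname{Var}f=(1+o(1))\Lambda_j(h,t),\qquad|\operatorname{Cov}(g,f)|\le\delta(|h|+|t|D_j).$$

**(C5)** For proportional noise, $\operatorname{Var}(g^TPg)\le Cj$ and $|\operatorname{Cov}(s,|g|^2)|\le C$.

## S2 One backward step

Suppose the current subspace $V$ has $P_V\mu\ne0$. Let $P$ be the projector onto $V\cap\mu^\perp$, of rank $j$, and put $D=D_j$. Define
$$e=\frac{P_V\mu}{|P_V\mu|},\quad R=R_0|P_V\mu|,\quad a=e^Tz,\quad\tau=|Pz|^2,\quad T=\mathbb E\tau,\quad L=R^2+T .$$
Then $P_Vx=(R+a)e+Pz$. The signal lost so far is measured by $\mathcal E=\kappa\|(I-P)P_W\|_F^2$.

Call the stage *regular* if $\mathcal E\le2$ and $R/D\to\infty$. The estimates below hold along any sequence of regular stages, and hence uniformly. At a regular stage $\kappa|P_We|^2\le\mathcal E$, so $\|a\|_8\le C$. Also
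$$\tau=\kappa|s|^2+g^TPg+O_2(\sqrt{\mathcal E}).$$
Consequently $\|\tau-T\|_4\le CD$, $T=j+O(\kappa+j\delta)$ and $cD\le T\le CD^2$. For $f=h^Ts+t\tau$,
$$\operatorname{Var}f=(1+o(1))\Lambda_j(h,t),\qquad|\operatorname{Cov}(g,f)|\le\delta(|h|+|t|D)+C|t|\sqrt{\mathcal E}.\tag{S2}$$

**Lemma S2.** *At a regular stage, for $h\in V\cap\mu^\perp$,*
$$\sqrt L\,h^Ty=h^Tz+O_2(\|h^Tz\|_2/R),$$
$$-2L^{3/2}R^{-1}e^Ty=\mathrm{const}+\tau-2Ta/R+O_2(D/R).$$
*The two errors are also $O_4(\|h^Tz\|_2)$ and $O_4(D)$, respectively.*

**Proof.** The event $|a|>R/2$ has probability $O(R^{-8})$. Since $|y|=1$, its contribution is within all four bounds. Off this event,
$$\big|\sqrt L/|P_Vx|-1\big|\le C\min\{1,\ |a|/R+|\tau-T|/R^2\},$$
which is $O_4(1/R)$. This proves the first statement.

For the second, $e^Ty=(1+B)^{-1/2}$ with $B=\tau/(R+a)^2$. Put $B_0=T/R^2$. Then $R^2(B-B_0)=O_4(D)$, and
$$R^2(B-B_0)=\tau-T-2Ta/R+O(|\tau-T||a|/R+Ta^2/R^2).$$
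Expand $(1+B)^{-1/2}$ at $B_0$. Its derivative there is $-R^3/(2L^{3/2})$, and the remainder is at most $C\min\{|B-B_0|,|B-B_0|^2\}$. The bounds follow because $T\le CD^2$ and $D=o(R)$. $\square$

Up to sign, any axis can be written $v=u\cos\beta+e\sin\beta$, with $u$ a unit vector in $V\cap\mu^\perp$ and $0\le\beta\le\pi/2$. Put
$$w=P_Wu,\quad R'=R\cos\beta,\quad\rho^2=R'^2+T,\quad\Phi=\frac{R'u^Tz-\frac12\tau\sin\beta}{\rho}.$$
By (C3) and (S2),
$$\rho^2\operatorname{Var}\Phi=(1+o(1))\big\{R'^2(1-|w|^2)+\Lambda_j(\sqrt\kappa R'w,-\tfrac12\sin\beta)\big\}.\tag{S3}$$

**Lemma S3.** *At a regular stage, if either $R^2Q(v)$ or $\operatorname{Var}\Phi$ is bounded, then $R^2Q(v)=\operatorname{Var}\Phi+o(1)$. Moreover, up to an additive constant, $\xi$ is then a nonzero multiple of*
$$R'u^Tz-\frac{R^2\sin\beta}{2L}\,(\tau-2Ta/R)+O_2(1).\tag{S4}$$

**Proof.** Let $\Upsilon=(R'\|u^Tz\|_2+D\sin\beta)/\rho$. By (S3), $\operatorname{Var}\Phi\asymp\Upsilon^2$. Let $\hat\Phi$ be the centred version of $R\sqrt L\cos\vartheta/\rho$. Lemma S2 gives
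$$\hat\Phi=\Phi-\mathbb E\Phi+o_2(\Upsilon),\qquad\|\hat\Phi\|_4\le C\Upsilon .$$
With $e'=e\cos\beta-u\sin\beta$, the projected point is $x'=P_{V'}x=R'e'+P_{V'}z$, so $\||x'|\|_4\le C\rho$. Since $\sin\vartheta=|x'|/|P_Vx|$, the proof of Lemma S2 shows that $R\sin\vartheta=|x'|+o_2(\rho)$.

Suppose $R^2Q(v)\le C$. The inequality $|\cos\vartheta-\cos\mathbb E\vartheta|\le|\xi|\sin\vartheta+\xi^2/2$ gives $\|\hat\Phi\|_1\le C$. Then $\|\hat\Phi\|_2\le\|\hat\Phi\|_1^{1/3}\|\hat\Phi\|_4^{2/3}$ shows that $\Upsilon$ is bounded. So $\Upsilon$ is bounded under either hypothesis.

It follows that $\|v^Tz\|_2\le C$ and $R'\|e'^Tz\|_2\le C\rho$, whence $\mathbb E|x'|^2\sim\rho^2$. Define $\vartheta_0$ by $\cos\vartheta_0=\mathbb E\cos\vartheta$. Then
$$\sin^2\vartheta_0=\mathbb E\sin^2\vartheta+\operatorname{Var}\cos\vartheta\sim\rho^2/R^2 .$$
Concavity of the sine gives $|\cos\vartheta-\cos\vartheta_0|\ge\frac12|\vartheta-\vartheta_0|\sin\vartheta_0$, so $\|\vartheta-\vartheta_0\|_4\le C/R$. Taylor expansion at $\vartheta_0$ now yields
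$$\hat\Phi=-(1+o(1))R\xi+O_2(1/\rho),$$
where the factor $1+o(1)$ is a scalar. This proves the first claim. Multiplying by $\rho$ and applying Lemma S2 gives (S4). $\square$

## S3 Recovery

**Proposition S4.** *Assume (C1)–(C4). Suppose the noise is additive, or it is proportional and $\liminf\kappa^2\Delta/p>2$. Then there are scalars $a_n$ and vectors $b_n$ with $\|a_nY^{(q)}+b_n-S\|_2\to0$.*

**Proof.** In both cases $\sum_{j\le p}D_j^{-2}\le C$, and at each regular stage
$$\Lambda_j(h,t)\ge4Tt^2+c(|h|^2+t^2D^2).\tag{S5}$$
For proportional noise this follows from (S1). For additive noise it follows from $T=o(D^2)$.

Consider a regular stage with $j>q$ and $\mathcal E\le1$, and let $v$ be the fitted axis.

**Step 1: The cone is nearly flat.** A unit vector in $V\cap N$ has $\operatorname{Var}\Phi\to1$. By Lemma S3, the fitted axis has $\operatorname{Var}\Phi\le1+o(1)$. Note that $R'^2+T\sin^2\beta=\rho^2-TR'^2/R^2\sim\rho^2$. So (S3) and (S5) give
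$$\kappa R'^2|w|^2+D^2\sin^2\beta=o(\rho^2).$$
Since $T\le CD^2$, this forces $\rho\sim R'$. Therefore
$$\nu:=\sqrt\kappa\,|w|+kD\to0,\qquad\text{where }k=\sin\beta/R'.$$
Use primes for the next stage. We have
$$P'=P-uu^T,\qquad\mathcal E'=\mathcal E+\kappa|w|^2,\qquad R'^{-2}=R^{-2}+k^2,$$
so that stage is regular.

**Step 2: A quantitative bound.** Put $f=\sqrt\kappa\,w^Ts-k\tau/2$, so that $\operatorname{Var}f\asymp\nu^2$. We ignore additive constants in this step. Dividing (S4) by $R'$ shows that $\xi$ is a multiple of
$$F=u^Tg+f+O_2(1/R)+o_2(\nu).$$
Let $h=P'w$. By Lemma S2 at the next stage, some linear function of $y'$ equals
$$F'=h^Tz-\tfrac12k\tau'+kT'a'/R'+O_2(\nu/R').$$
We have $\|(h-w)^Tz\|_2\le C|w|$, $\tau-\tau'=(u^Tz)^2=O_2(1)$ and $kT'/R'=o(\nu)$. Hence $F'=f+o_2(\nu)$.

The covariance of $F'$ with $u^Tg$ needs more care. Using $u^Th=0$, $u^Te'=-\sin\beta$, (C3) and (S2),
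$$\begin{aligned}
\operatorname{Cov}(u^Tg,h^Tz)&=O(|w|^2+\delta\nu),\\
k\operatorname{Cov}(u^Tg,\tau')&=O(\delta\nu+k\sqrt{\mathcal E'}),\\
\operatorname{Cov}(u^Tg,a')&=-\sin\beta+O(|w|+\delta).
\end{aligned}$$
Lemma S1 says that $\operatorname{Cov}(F,F')=0$. Collecting terms,
$$0=\operatorname{Var}f-k^2T+o(\nu^2)+O\{\nu(\delta+1/R+\sqrt{\mathcal E}/D)\}.$$
By (S5), $\operatorname{Var}f-k^2T\ge c\nu^2$. Thus
$$\nu\le C(\delta+1/R+\sqrt{\mathcal E}/D).$$

**Step 3: Iteration.** Let $\mathcal N_j$ be the sum of $\nu^2$ over the steps taken before rank $j$ is reached. At rank $j$, we have $\mathcal E\le\mathcal N_j$ and $R^{-2}\le R_0^{-2}+\mathcal N_j/D_j^2$. While the stages remain regular,
$$\mathcal N_{j-1}\le(1+C/D_j^2)\mathcal N_j+C(\delta^2+R_0^{-2}).$$
It follows that $\mathcal N_j\le Cp(\delta^2+R_0^{-2})\to0$. This bound keeps all stages uniformly regular, so it holds down to $j=q$ by induction.

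At $j=q$, Lemma S2 gives $\sqrt{L/\kappa}\,y=\mathrm{const}+Pz/\sqrt\kappa+o_2(1)$. Since $P$ has rank $q$ and $\mathcal E\to0$, we have $Pz/\sqrt\kappa=S+o_2(1)$. $\square$

## S4 Collapse

**Proposition S5.** *Assume (C1)–(C5) with proportional noise, $\limsup\kappa^2\Delta/p<2$ and $\kappa/\log p\to\infty$. Then $\|Y^{(q)}-(S-s_*)/|S-s_*|\|_2\to0$.*

**Proof.** Here $p\to\infty$ and $\kappa\le C\sqrt p$. The number $\chi=(\kappa^2\Delta+2p)/(4p)$ lies in $[1/2,1-c]$.

**Step 1: The first cone is narrow.** The first stage is regular, with $R=R_0$, $a=0$, $\tau=|z|^2$ and $T\sim p$. By (S1) and (S3),
$$\rho^2\operatorname{Var}\Phi\sim R'^2(1-|w|^2)+\kappa\,|R'w-\sqrt\kappa\,s_*\sin\beta|_\Sigma^2+\chi p\sin^2\beta .$$
The axis proportional to $R\mu+\sqrt\kappa\,s_*$ has $\operatorname{Var}\Phi=\chi+o(1)$. So the fitted axis has $\operatorname{Var}\Phi\le\chi+o(1)$.

The middle term then gives $R'|w|=o(\rho)$. Since $\rho^2\sim R'^2+p\sin^2\beta$, both $(1-\chi)R'^2$ and the middle term are $o(\rho^2)$. Hence $\rho^2\sim p$, and the axis is proportional to $R\mu+b$, where
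$$b=\sqrt\kappa\,s_0+b_N,\qquad s_0\in W,\quad b_N\in N,\qquad|b|^2+\kappa^2|s_0-s_*|^2=o(p).$$

**Step 2: Its centre.** Let $\lambda=L/R^2\to1$, and let $H$ be the centred version of $|z|^2-2\lambda b^Tz$. Then $\operatorname{Var}H\sim4\chi p$, and by (S4), $\xi$ is a multiple of $H+O_2(1)$.

The projected point is $x'=P_{v^\perp}(z-b)$, so
$$|x'|^2=|z-b|^2-\frac{(b^Tz-|b|^2)^2}{R^2+|b|^2}=\rho_1^2+H+o_4(\sqrt p),$$
where $\rho_1^2=\mathbb E|x'|^2\sim p$. In particular, $\mathbb P(|x'|<\rho_1/2)\le Cp^{-2}$.

For a unit vector $h\in\mu^\perp$, put $\tilde h=h-(h^Tb/R)\mu$. Then $\tilde h\perp v$ and $\tilde h^Tx=h^T(z-b)$. Expand $\rho_1/|x'|$ on the event $|x'|\ge\rho_1/2$, and use $|y'|=1$ elsewhere. This gives
$$\rho_1\tilde h^Ty'=\mathrm{const}+h^Tz+\frac{h^Tb}{2p}H+O_2\Big(\frac{\|h^Tz\|_2}{\sqrt p}\Big)+o_2\Big(\frac{|h^Tb|}{\sqrt p}\Big).$$
By Lemma S1,
$$\operatorname{Cov}(H,h^Tz)+(2\chi+o(1))\,h^Tb=O(\|h^Tz\|_2).$$

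For $h=b_N/|b_N|$, the covariance is $-(2+o(1))|b_N|+O(\delta\sqrt p)$. Since $\chi\le1-c$, we obtain $|b_N|\le C$. For $h\in W$, divide by $\kappa^{3/2}$ and use (C4) and (C5) to get
$$\operatorname{Cov}(|s|^2,s)-2\lambda\operatorname{Cov}(s)\,s_0=O\{(1+|s_0|)/\kappa\}.$$
Hence $s_0\to s_*$.

**Step 3: Notation for the later steps.** From now on we may replace $x$ by $z-b=m+\varepsilon$, where
$$m=\sqrt\kappa\,\tilde s,\qquad\tilde s=s-s_0,\qquad\varepsilon=g-b_N .$$
Note that $\|\mathbb E\varepsilon\varepsilon^T\|\le C$ and $|P_V\mu|^2\le|b|^2/R^2\le C\kappa/p$.

In the rest of the proof, $j=\dim V$, $v=v_j$ is the fitted axis and $w=P_Wv$. On $W$, the operator $M=P_WP_VP_W$ is the identity minus the sum of $ww^T$ over earlier steps. We show that the sum of $|w|^2$ over all steps tends to zero. The first step contributes at most $|b|^2/R^2\to0$. By induction we may assume $M\succeq I/2$.

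Put $\ell=m^TMm+j$. By (C2), (C3) and (C5),
$$|P_Vx|^2=\ell+O_4(\sqrt{\kappa+j}).\tag{S6}$$
Also, uniformly in $t\ge0$, $h\in W$ and $I/2\preceq M\preceq I$,
$$\operatorname{Var}\frac{h^T\tilde s}{\sqrt{\tilde s^TM\tilde s+t}}\ge\frac{c|h|^2}{1+t}.\tag{S7}$$
To see this, multiply the function by $\sqrt{1+t}/|h|$. If (S7) failed, a subsequence with $t$ converging in $[0,\infty]$ would give a limiting function of $S-s_*$ that is almost surely constant. As $S$ has a density, this is possible only if $q=1$, $t=0$ and $S-s_*$ has constant sign. That contradicts $\operatorname{Cov}_*(|S-s_*|^2,S)=0$.

Fix a small $\eta>0$.

**Step 4: The range $j\ge\eta\kappa$.** Constants in this step may depend on $\eta$. By (S6), $\mathbb P(|P_Vx|^2<\ell/2)\le Cj^{-2}$. So for $h\in V$,
$$h^Ty=h^Tx/\sqrt\ell+O_2\{(|h|+\|h^Tx\|_2)/j\}.\tag{S8}$$
A competitor in $V\cap W^\perp$ shows that $Q(v)\le C/j$. Lemma S1, (S7) and (S8) then give $\nu:=\sqrt\kappa\,|w|\le C$. It follows that $\|v^Tx\|_8\le C$ and $\|v^Ty\|_4^2\le C/j$. So (S6) and (S8) also hold at the next stage with the same $\ell$.

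Suppose $w\ne0$, and put $\hat w=w/|w|$ and $\omega=\sqrt{j/\ell}$. Let $h=P_{V'}M'^{-1}\hat w$, so that $h\in V'$, $P_Wh=\hat w$ and $|h|\le2$. Then
$$\begin{aligned}
\sqrt j\,\arcsin(v^Ty)&=\omega(\nu\,\hat w^T\tilde s+v^T\varepsilon)+O_2(j^{-1/2}),\\
\sqrt{j/\kappa}\;h^Ty'&=\omega(\hat w^T\tilde s+h^T\varepsilon/\sqrt\kappa)+O_2(j^{-1/2}).
\end{aligned}$$
The left sides are uncorrelated, by Lemma S1. On the right, $\operatorname{Var}(\omega\hat w^T\tilde s)\ge c$ by (S7). Further, $\|1-\omega\|_4\le C\kappa/j$, and $v^Th=0$ gives $v^TP_Nh=O(|w|+\kappa/p)$. Hence
$$\operatorname{Cov}(\omega v^T\varepsilon,\omega h^T\varepsilon)=O(|w|+\kappa/j+\delta).$$
Since $\sqrt\kappa/j+\delta\le Cj^{-1/2}$, we conclude that
$$\nu\le C\,|\mathbb E[(v_j^T\varepsilon)\Psi_j]|+Cj^{-1/2},\qquad\Psi_j=\omega(\omega\tilde s-\mathbb E\omega\tilde s).$$

The axes $v_j$ are orthonormal. So for any fixed $\Psi$, Bessel's inequality gives
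$$\sum_j|\mathbb E[(v_j^T\varepsilon)\Psi]|^2\le\|\mathbb E\varepsilon\varepsilon^T\|\,\|\Psi\|_2^2 .\tag{S9}$$
Now $\omega=(1+\tilde s^TA_j\tilde s)^{-1/2}$ with $A_j=\kappa M/j$. Both $M$ and $\kappa/j$ are monotone and bounded, so $A_j$ has bounded total variation. Therefore $\sum_j\|\Psi_j-\Psi_{j+1}\|_2\le C$.

Write each $\Psi_j$ as its initial value plus increments, and apply (S9) and Minkowski's inequality. This gives $\sum_j|\mathbb E[(v_j^T\varepsilon)\Psi_j]|^2\le C$. The sum of $|w|^2$ over this range is thus at most $C\log p/\kappa\to0$.

**Step 5: The range $q+2\le j<\eta\kappa$.** Constants here do not depend on $\eta$. Put $t=(j/\kappa)^{1/3}$. We have $|P_Vx|\ge|m|/2-|P_WP_V\varepsilon|$, so (C1) and Chebyshev's inequality give $\mathbb P(|P_Vx|\le t\sqrt\kappa)\le Ct$. Average the upper bound of Lemma S1 over an orthonormal basis of $V\cap W^\perp$:
$$Q(v)\le\frac C{j-q}\Big(t+\frac j{t^2\kappa}\Big)\le\frac Cj\Big(\frac j\kappa\Big)^{1/3}.$$

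For a lower bound, let $f=w^Tm/\sqrt\ell$. Then $|f|\le2|w|$, and $\operatorname{Var}f\ge c|w|^2$ by (S7). Fix a small $t_0$. With probability at least $1-Ct_0$, both $|\tilde s|\ge t_0$ and $||P_Vx|^2/\ell-1|\le t_0$. On that event,
$$|v^Ty-f|\le Ct_0|w|+C|v^T\varepsilon|/(t_0\sqrt\kappa).$$
Discarding the complement reduces the variance of $f$ by at most $Ct_0|w|^2$. So $Q(v)\ge c|w|^2-C/\kappa$ for suitable $t_0$. The sum of $|w|^2$ over this range is therefore at most $C\eta^{1/3}$.

For small $\eta$ these bounds maintain $M\succeq I/2$. As $\eta$ is arbitrary, $M\to I$. When $\dim V=q+1$, we obtain $P_Vx/\sqrt\kappa=S-s_*+o_2(1)$. Normalizing completes the proof. $\square$

## S5 Proofs of Results 1 and 2

We verify (C1)–(C5) with probability tending to one, taking $\delta=p^{-1/2}n^{-1/20}$. Since the weights are comparable to $1/n$, Propositions S4 and S5 then give both results.

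**Empirical moments.** Let $\Gamma_i$ be independent standard normal vectors in $W\oplus N$, independent of the $(r_i,S_i)$. Put $\Xi=(1,S,\zeta\Gamma)$.

We use the following inequality (Rudelson, 1999; Tropp, 2016). If $\Psi_i\in\mathbb R^k$ are independent copies with $E\Psi\Psi^T=I$, then
$$E\Big\|\frac1n\sum_i\Psi_i\Psi_i^T-I\Big\|\le C(\eta+\eta^2),\qquad\eta^2=\frac{\log(2k)}n\big(E\max_i|\Psi_i|^4\big)^{1/2}.$$
Consider polynomials of degree at most $l$ in $(S,\zeta)$ and at most $l$ in $\Gamma$. They form a space of dimension $O(p^l)$. By Gaussian hypercontractivity, each of their moment norms is at most a constant times the $L^2$ norm.

Apply the inequality to an orthonormal basis of this space under $E_*$, multiplied by the square root of the weight. We get $\eta^2\le p^ln^{-1+o(1)}$. With $l=4$, this proves (C2) for all quadratic polynomials in $\Xi$. With $l=2$, empirical and model inner products of all such polynomials agree to relative accuracy $pn^{-1/2+o(1)}=o(\delta)$.

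Now suppose the input has the form
$$g=\zeta\Gamma_N+\Pi\,\Xi,\qquad s=S+\Pi_1(1,S,\zeta\Gamma_W)+\Pi_2\,\Xi,\tag{S10}$$
where $\|\Pi\|+\|\Pi_2\|=o(\delta)$ and $\|\Pi_1\|\le C\kappa^{-1/2}$. The matrices may depend on the data, because the moment bounds are uniform.

If $\Pi=\Pi_2=0$, the model versions of (C3)–(C5) follow from three facts. The law is invariant under $\Gamma_N\mapsto-\Gamma_N$. We have $\operatorname{Var}(\Gamma^TA\Gamma)=2\|A\|_F^2$ for symmetric $A$. Finally, $P_NPP_N$ has trace and squared Frobenius norm $j+O(1)$.

Nonzero $\Pi$ and $\Pi_2$ occur only for proportional noise. They change unit linear forms in $(s,g)$, and $|s|^2$, by $o(\delta)$ in $L^2$. They change $g^TPg$ by a quadratic form whose standard deviation is $o(\delta\sqrt j)$. So (C3)–(C5) hold. The statements about $S$ in (C1) follow from the law of large numbers and the Vapnik–Chervonenkis inequality for balls.

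For Result 1, (S10) holds with $p=d$, $\kappa=\theta$, $R_0=1/\sigma$ and $\Pi=\Pi_2=0$. This proves Result 1.

**Singular values.** Put $\epsilon=C\sqrt{(p+\log n)/n}$. Let $A$ be an $M_1\times M_2$ standard Gaussian matrix with $M_1\ge M_2\ge p$ and $M_2\le n$. With probability tending to one, its first $p$ singular values lie within $C\sqrt{p+\log n}$ of $\sqrt{M_1}+\sqrt{M_2}$.

The upper bound is in Davidson and Szarek (2001). For the lower bound, $A$ has the singular values of a bidiagonal matrix with independent entries $\chi_{M_1},\chi_{M_1-1},\dots$ on the diagonal and $\chi_{M_2-1},\chi_{M_2-2},\dots$ beside it (Silverstein, 1985). Let $l=\lfloor\sqrt{M_2/p}\rfloor$. The leading block of order $pl$ is within $C\sqrt{p+\log n}$ of $\sqrt{M_1}\,I+\sqrt{M_2}\,J$, where $J$ is the shift. On the $p$-dimensional space of vectors that are constant on consecutive blocks of length $l$, we have $u^TJu\ge(1-2/l)|u|^2$. The min–max principle gives the claim.

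**The fast method.** Let $\mathbf Z$ have rows $(Z_i-\bar Z)/(\sqrt n+\sqrt d)$. Write $\mathbf Z=\sqrt\kappa\,\mathbf S+\mathbf G$, where $\mathbf S$ has rows $(S_i-\bar S)/\sqrt n$. Let $U$ be the span of the first $p$ right singular vectors of $\mathbf Z$.

Fix the sample and let $\sigma\to0$. Almost surely the $p$th singular value is simple, so the rescaled input converges to
$$z_i=P_U(Z_i-\bar Z)/(1+\sqrt{d/n}),$$
while $R_0\to\infty$. For fixed $n$, the conditions (C1)–(C5), with their constants enlarged, persist under small perturbations of the $z_i$. It is therefore enough to put this limit in the form (S10), and then choose $\sigma_n$ small.

Let $\Pi_0$ project $\mathbb R^n$ onto the orthogonal complement of the constant vector and the columns of $\mathbf S$. Then
$$\mathbf Z=\sqrt\kappa\,\mathbf SB+\Pi_0\mathbf G,$$
where $B$ maps into $W$ and $\|B-P_W\|\le C\kappa^{-1/2}$. By the singular value bounds, $\|\mathbf G\|\le1+\epsilon$ and $\sigma_p(\mathbf Z)\ge\sigma_p(\Pi_0\mathbf G)\ge1-\epsilon$. Also $\|\mathbf ZP_{U^\perp}\|\le\sigma_{q+1}(\mathbf Z)\le\|\mathbf G\|$, which gives $\|P_WP_{U^\perp}\|\le C\kappa^{-1/2}$.

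By polar decomposition, there is an isometry $O:W\oplus N\to U$ with $BO=[B_1,0]$ and $\|B_1-I\|\le C\kappa^{-1/2}$. Put $K=O^T\mathbf G^T\Pi_0\mathbf GO$. Then $K\preceq(1+\epsilon)^2I$. Since $\mathbf ZO=\Pi_0\mathbf GO$ on $N$, also $K_{NN}\succeq(1-\epsilon)^2I$. Positivity of $(1+\epsilon)^2I-K$ forces $\|K_{WN}\|\le C\sqrt\epsilon$. A block triangular factorization now gives $K=F^TF$, with
$$F=\operatorname{diag}(F_1,I_N)+O(\sqrt\epsilon),\qquad\|F_1\|\le2 .$$

The matrices $O$ and $F$ can be chosen as functions of $\mathbf S$, $B$ and $\mathbf G^T\Pi_0\mathbf G$. Condition on these and on the $(r_i,S_i)$. The law of $\Pi_0\mathbf G$ remains invariant under rotations of the range of $\Pi_0$. Hence $\Pi_0\mathbf GO$ is distributed as
$$\Pi_0\boldsymbol\Gamma(\boldsymbol\Gamma^T\Pi_0\boldsymbol\Gamma)^{-1/2}F,$$
where $\boldsymbol\Gamma$ is an independent $n\times p$ standard Gaussian matrix. The rows of $\sqrt n\,\Pi_0\boldsymbol\Gamma(\boldsymbol\Gamma^T\Pi_0\boldsymbol\Gamma)^{-1/2}$ are $\Gamma_i+\Pi_3\Xi_i$, with $\|\Pi_3\|\le C\epsilon$.

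Finally, $\bar S=O_P(n^{-1/2})$ and $\sqrt\epsilon=o(\delta)$. So the rows of $\sqrt n\,\mathbf ZO$ have the form (S10). This proves Result 2. $\square$

## S6 Proof of Result 3

We make no attempt to follow the early steps. Instead we show that the failure occurs between dimensions $2J$ and $J$, where $J$ is a large constant depending on $\theta$. Constants in this section are absolute unless they carry the subscript $\theta$.

**Step 1: Reduction to a Gaussian problem.** Let $\dim V=j$. Up to positive scale factors, the projected data are drawn from $m+Sb+P_VG$, where $m=P_V\mu/\sigma$ and $|b|\le\sqrt\theta$. Put $R=|m|$ and $L=R^2+j$.

With $G_0$ an independent standard normal variable, $P_VG+\sigma G_0m$ is standard normal in $V$. Let $\tilde Q$ be the population criterion for
$$\tilde x=m+Sb+P_VG+\sigma G_0m .$$
We claim that, for fixed $j\ge3$,
$$\sup_{V,v}\ \sqrt L\,\Big|\sqrt{Q(v)}-\sqrt{\tilde Q(v)}\Big|\to0\quad\text{in probability}.$$

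Since $d/n\to0$, the empirical measures of half-spaces converge uniformly, and the second moment matrix of $Z$ converges in operator norm (compare Bickel et al., 2018). Along any sequence of subspaces, we can therefore couple a draw $z^*$ from the empirical law of $P_VZ$ with $z=Sb+P_VG$ so that $E|z^*-z|^2\to0$. When $|\sigma G_0|\le1/2$, the vector $m+z^*$ has the direction of $\tilde x+h$, where $h=z^*-z+\sigma G_0z^*$. Its angle with $\tilde x$ is at most $\pi\min(1,|h|/|\tilde x|)$.

The claim follows because $E|h|^2\to0$, $L\,P(|\sigma G_0|>1/2)\to0$, and $\sup_mL\,P(|\tilde x|<t\sqrt L)\to0$ as $t\to0$. Step 3 shows that $L\tilde Q$ is bounded. Thus, with probability tending to one, every fitted axis with $J\le j\le2J$ minimizes $L\tilde Q$ to within $1/j$.

**Step 2: Conditional moments.** Condition on $S$, and put
$$M=m+Sb,\quad\ell=|M|^2+j,\quad\cos\bar\vartheta=v^TM/\sqrt\ell,\quad\gamma_S=\sqrt{j/\ell}\,\cot\bar\vartheta .$$
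Then the angle $\vartheta$ between $\tilde x$ and $v$ satisfies
$$\sqrt\ell\,|E(\vartheta\mid S)-\bar\vartheta|\le Cj^{-1/2},\qquad\ell\operatorname{Var}(\vartheta\mid S)=1-\gamma_S^2/2+O(1/j).\tag{S11}$$

Indeed, $\vartheta=\arg(A+iB)$, where $A\sim N(v^TM,1)$ and $B$ is an independent noncentral chi variable with $j-1$ degrees of freedom. Put $\rho=\sqrt\ell\sin\bar\vartheta\ge\sqrt j$ and $H=(B^2-\rho^2)/(2\rho)$. The variable $H$ has bounded moments, mean and third moment $O(1/\rho)$, and variance $1-j/(2\rho^2)+O(\rho^{-2})$. Since
$$B-\rho=H-H^2/(2\rho)+O(|H|^3/\rho^2),$$
the same is true of $B-\rho$. Expand the argument to second order at $v^TM+i\rho$. The cubic remainder bound holds globally because the argument is bounded. The covariance between the linear and quadratic terms involves only third moments, and (S11) follows.

**Step 3: The mean becomes bounded.** Let $b_\perp=\operatorname{dist}(b,\mathbb Rm)$. Neither $b_\perp$ nor $R$ increases under projection. Suppose that $R\ge1$, and that $b_\perp\ge1$ both before and after the step. Put
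$$\mathcal J=(I-mm^T/L)^{1/2},\quad\tilde v=\frac{\mathcal Jv}{|\mathcal Jv|},\quad\eta=\tilde v^T\mathcal Jb,\quad\gamma=\frac{\tilde v^Tm}{\sqrt L},\quad\varrho=\frac R{\sqrt L}.$$
At $S=0$, differentiation gives $\sqrt L\,d\bar\vartheta/dS=-\eta$, and $\gamma_S=\gamma$. For all $S$, the second derivative of $\bar\vartheta$ is at most $C_\theta/\sqrt{\ell j}$ in absolute value, and the derivative of $\gamma_S$ is at most $C_\theta/\sqrt j$. Also $L/\ell\le C_\theta(1+S^2)$. So (S11) gives
$$L\{\tilde Q(v)-E\ell^{-1}\}=\eta^2-\gamma^2/2+O_\theta\{(|\eta|+|\gamma|)j^{-1/2}+1/j\}.$$

As a quadratic form in $\tilde v$, the expression $\eta^2-\gamma^2/2$ vanishes on the orthogonal complement of $\operatorname{span}(m,b)$. Testing a vector in this span orthogonal to $\mathcal Jb$ shows that its least eigenvalue is at most $-c_\theta\varrho^2$. At the corresponding eigenvector, and at the fitted axis, $|\eta|+|\gamma|\le C_\theta\varrho$. Hence the component $\tilde v_0$ of the fitted $\tilde v$ orthogonal to the span satisfies
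$$|\tilde v_0|^2\le C_\theta/(\varrho\sqrt j).$$

Projection multiplies the area $Rb_\perp$ spanned by $m$ and $b$ by $|\mathcal Jv||\tilde v_0|$, and $|\mathcal Jv|^2=(R'^2+j)/L$. Therefore $R'^2\le C_\theta\varrho j^{-1/2}(R'^2+j)$. For large $J$ this gives
$$R'^2\le C_\theta\min(R,\sqrt j).$$
After $O(\log\log J)$ steps, either $b_\perp\le1$ or $R\le C_\theta$.

**Step 4: The mean aligns with the signal.** Suppose $R\le C_\theta$ and $b_\perp>1$. Write $m=m_\perp+tb$ with $m_\perp\perp b$, so that $|t|\le C_\theta$. For large $J$, (S11) gives, with absolute constants,
$$j\{\tilde Q(v)-E\ell^{-1}\}=\big(|v^Tb|+O(j^{-1/2})\big)^2-\frac{(v^Tm)^2+(v^Tb)^2}{2j}+O(1/j).$$
If $m_\perp\neq0$, compare the fitted axis with $m_\perp/|m_\perp|$. This shows that $v^Tb=O_\theta(j^{-1/2})$ and $(v^Tm_\perp)^2\ge|m_\perp|^2-C$. After this step, $\operatorname{dist}(m,\mathbb Rb)\le C$.

**Step 5: The signal cannot be read off.** When $\dim V=2$, either $b_\perp\le1$, or else $R\le C_\theta$ and $\operatorname{dist}(m,\mathbb Rb)\le C$. Take the first coordinate axis along $m$ in the former case and along $b$ in the latter. After changes of sign, the coordinates of $m+Sb+P_VG$ are
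$$x_1=\alpha+\beta S+G_1,\qquad x_2=\alpha'+\beta'S+G_2,$$
with $\alpha,\beta\ge0$ and $|\alpha'|+|\beta'|\le C$. The noise covariance is $I-\sigma^2mm^T$. It is diagonal with $\operatorname{Var}G_2=1$ in the former case, and it tends to $I$ whenever $R$ is bounded.

Put $u=1+\alpha+\beta$. Given $S\in[1,4]$, with probability at least $c$ we have $x_1\in[u/2,4u]$ and $|G_1|\le2$. So the slope $x_2/x_1$, on the event $x_1>0$, has conditional density at least $cu$ on $[0,1/u]$. For every arc $\mathcal A$, the direction $Y$ therefore satisfies
$$P(Y\in\mathcal A,\ 1\le S\le2)+P(Y\notin\mathcal A,\ 3\le S\le4)\ge c .$$
As $V$ and $\mathcal A$ vary, these events form a class of Vapnik–Chervonenkis dimension $O(d)$. The bound therefore also holds for empirical frequencies, with $c/2$ in place of $c$. Taking $\mathcal A=\{y:A(y)>5/2\}$ proves the stated inequality. A diagonal argument gives the sequence $\theta\to\infty$. $\square$

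## S7 Proof of Result 4

Put $\epsilon=\|\mathbb E\varepsilon\varepsilon^T\|$. Constants depend only on $K$, and we may assume that $\epsilon$ is small. For the axis $v_j$ fitted when $\dim V=j$, put $w_j=P_{W_+}v_j$ and $\sigma_j^2=\mathbb E(v_j^T\varepsilon)^2\le\epsilon$. Then $\sum_j\sigma_j^2\le K^2$.

Let $\mathcal L$ be the sum of $|w_j|^2$ over the steps already taken. We have $|P_VX|\ge|m|-\sqrt{\mathcal L}\,|X|$. So while $\mathcal L$ is below a small constant, $\ell=|P_VX|$ is admissible in (2).

A competitor in $V\cap W_+^\perp$ gives $Q(v_j)\le C\epsilon$. Lemma S1 and (2) then give $|w_j|\le C\sqrt\epsilon$, so $\ell_j'=|P_{V'}X|$ is admissible too.

Suppose $w_j\ne0$, and put $\hat w=w_j/|w_j|$. Choose $h\in V'$ with $P_{W_+}h=\hat w$ and $|h|\le2$, as in Section S4. We have
$$\frac\pi2-\vartheta=\frac{w_j^Tm+v_j^T\varepsilon}{\ell_j'}+O_1(|w_j|^2+\sigma_j^2),\qquad h^Ty'=\frac{\hat w^Tm+h^T\varepsilon}{\ell_j'}.$$
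These functions are uncorrelated by Lemma S1, and the second is bounded. Using (2),
$$|w_j|\le C\,|\mathbb E[(v_j^T\varepsilon)\Psi_j]|+C\sigma_j\sqrt\epsilon,\qquad\Psi_j=\frac{m/\ell_j'-\mathbb E[m/\ell_j']}{\ell_j'}.$$

The functions $\ell_j'$ decrease pointwise from step to step. Split the steps into at most $C/\sqrt\epsilon$ consecutive blocks, on each of which $\mathbb E\ell_j'$ varies by at most $\sqrt\epsilon$. If $\Psi$ is the first $\Psi_j$ of a block, then $\|\Psi_j-\Psi\|_2^2\le C\sqrt\epsilon$ throughout that block. Apply (S9) to $\Psi$, and the Cauchy–Schwarz inequality to $\Psi_j-\Psi$. Summing over blocks,
$$\mathcal L\le C\,\frac{\epsilon}{\sqrt\epsilon}+C\sqrt\epsilon\sum_j\sigma_j^2\le C\sqrt\epsilon .$$
This keeps $\mathcal L$ small, so the bound holds by induction until $\dim V=q+1$.

At that stage $V$ and $W_+$ have the same dimension, so $\|P_V-P_{W_+}\|\le\sqrt{\mathcal L}\le C\epsilon^{1/4}$. Thus $|P_VX_i-m_i|\le C\epsilon^{1/4}$ for every $i$, and normalizing gives the result. $\square$
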